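# Finite speed of propagation for stochastic Hamilton–Jacobi equations beyond convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gassiat, Gess, Lions and Souganidis proved that $du=H(Du)\circ dB$ has a finite range of dependence when $H$ is convex and $B$ is a single Brownian motion. In one space dimension we remove both restrictions. For Lipschitz data, the range is finite for arbitrary real-analytic Hamiltonians and any number of Brownian motions. For one driving path we give a deterministic bound. In the convex case, in every dimension, we improve their tail estimate to the exact Gaussian rate.

## 1. Introduction

Consider
$$du=H(Du)\cdot d\xi\quad\text{in }\mathbb R^d\times(0,T],\tag{1}$$
where $H:\mathbb R^d\to\mathbb R^m$ and $\xi:[0,T]\to\mathbb R^m$ is continuous with $\xi(0)=0$. Suppose each component of $H$ is locally a difference of convex functions, and fix a Lipschitz datum. By Lions and Souganidis [LS] (see also [S, LSS]), the viscosity solutions driven by piecewise linear approximations of $\xi$ converge uniformly, and the limit depends continuously on $\xi$. This limit is the solution of (1). It inherits the comparison principle, the sup-norm contraction, the flow property and the Lipschitz constant of the datum.

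### Previous results

* If a solution is initially constant on a ball, it stays constant on a ball that shrinks by a multiple of the oscillation of $\xi$ [LS, S]. This does not bound the range of dependence.
* For $H(p)=|p_1|-|p_2|$ and $m=1$, the range of dependence is infinite whenever $\xi$ has infinite variation (Gassiat [G]).
* For $m=1$ and $H$ convex and $L$-Lipschitz, the range is at most $L\,\ell_T(\xi)$ [GGLS, Theorem 1.2]. Here $\ell_T(\xi)$ is the total variation of the *skeleton*, the piecewise linear path through the successive extrema of $\xi$. Hoel, Karlsen, Risebro and Storrøsten [HKRS] independently found a related reduction for $d=1$.
* For Brownian motion, $\mathbb P(\ell_T(B)\ge x)\le Ce^{-cx^\gamma}$ for each $\gamma<2$ [GGLS, Theorem 1.3].

The bound of [GGLS] rests on cancellations that need convexity and a single path. I know of no earlier finite bound for Brownian noise when $H$ is neither convex nor concave, or when several noises drive different nonlinearities.

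### New results

Let $d=1$ and $K>0$. Let $\rho_K(\xi,T)$ be the infimum of those $\rho$ with the following property: if two $K$-Lipschitz data agree on $[x-\rho,x+\rho]$, then the solutions agree on $\{x\}\times[0,T]$. This quantity is lower semicontinuous in $\xi$, hence measurable.

Suppose $H\in C^1([-K,K];\mathbb R^m)$, and that $H'$ has bounded variation and is constant on no interval. Put
$$\Phi(p)=\operatorname{Var}(H';[-K,p]),\qquad G=\Phi(K),\qquad \Gamma=H'\circ\Phi^{-1}.$$
Then $\Phi:[-K,K]\to[0,G]$ is an increasing homeomorphism and $\Gamma$ is 1-Lipschitz. We call $H$ **$\delta$-admissible** if there is a finite partition of $[0,G]$ into closed intervals, called *pieces*, such that:

* **(A1)** On the $i$-th piece, $|\Gamma'-e_i|\le\delta$ a.e. for some unit vector $e_i$.
* **(A2)** For each interior partition point $\zeta$ and each sign, put $\mu(\lambda)=|\Phi^{-1}(\zeta\pm2\lambda)-\Phi^{-1}(\zeta\pm\lambda)|$. Then $\mu(2\lambda)/\mu(\lambda)$ stays bounded away from $0$ and $\infty$ as $\lambda\downarrow0$.

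For $m=1$ and $\delta=0$, this says that $H$ consists of finitely many strictly convex or strictly concave arcs, with a doubling condition at the inflection points. An example is $p|p|^a$ with $a>0$.

**Every nonaffine real-analytic $H$ is $\delta$-admissible for all $\delta>0$, and is $0$-admissible if $m=1$.** Indeed, near any $z$ we have $H''(p)=(p-z)^jv(p)$ with $v(z)\ne0$. So $H''/|H''|$ has one-sided limits everywhere, which gives (A1). Also $|\Phi(p)-\Phi(z)|\sim c|p-z|^{j+1}$, which gives (A2).

Let $M(t)=\max_{[0,t]}|\xi|$. For $c>0$ define
$$V_c(\xi)=\sup\sum_j|\xi(t_j')-\xi(t_j)|.$$
The supremum is over finite families of non-overlapping intervals $[t_j,t_j']\subset[0,T]$ with $|\xi(t_j')-\xi(t_j)|\ge cM(t_j)$. Thus $V_c$ ignores oscillations that are small compared with the running maximum.

**Theorem 1.** Let $d=m=1$ and let $H$ be $0$-admissible on $[-K,K]$. There are $c,C>0$, depending only on $H$ and $K$, such that for every continuous $\xi$,
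$$\rho_K(\xi,T)\le C\,V_c(\xi).$$

**Theorem 2.** Let $d=1$ and let $B$ be a standard Brownian motion in $\mathbb R^m$.

(a) If $m=1$ and $H$ is $0$-admissible, then $\mathbb P(\rho_K(B,T)\ge x)\le Ce^{-cx^2/T}$.

(b) For every $m$, every real-analytic $H:\mathbb R\to\mathbb R^m$ and every $K$, the range $\rho_K(B,T)$ is almost surely finite and has finite moments of all orders.

**Theorem 3.** For one-dimensional Brownian motion,
$$\lim_{x\to\infty}x^{-2}\log\mathbb P(\ell_T(B)\ge x)=-\frac1{2T}.$$
Hence, in the convex setting of [GGLS] and in any dimension, the range of dependence exceeds $x$ with probability at most $\exp\big(-(1+o(1))x^2/(2L^2T)\big)$. This rate is attained for $H(p)=|p|$.

Theorems 1 and 2 concern $x$-independent Hamiltonians in one dimension, and I do not claim that $V_c$ is optimal for each $H$. Their dependence on $K$ is unavoidable, and the skeleton bound fails without convexity.

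**Proposition 4.** Let $H(p)=p\sin\log(1+p^2)$, which is analytic and 3-Lipschitz. Then $\lim_{K\to\infty}\rho_K(\xi,T)\ge\operatorname{Var}(\xi;[0,T])$ for every $\xi$.

*Proof.* Take a partition $0=t_0<\dots<t_n=T$ with increments $\Delta_j$, and put $a_j=\sum_{i\le j}|\Delta_i|$. Choose $K=p_1>\dots>p_n>0$ with $H(p_j)=p_j\operatorname{sgn}\Delta_j$. Let $u$ start from $Kx_+$, so that $u\ge0$.

If $u(x,t_{j-1})\ge p_j(x+a_{j-1})$ for all $x$, comparison with an affine solution gives $u(x,t_j)\ge p_j(x+a_j)$. Since $u\ge0$, this remains true with $p_{j+1}$ in place of $p_j$. By induction $u(x,T)>0$ for $x>-a_n$, although the datum agrees with the zero solution on $(-\infty,0]$. ∎

**Method.** At each time we find well-spread points at which $\Phi(u_x)$ satisfies a pointwise Lipschitz bound. The characteristic from such a point survives all small oscillations of $\xi$, and no information crosses it.

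Lemma 7 adapts the length estimate for deterministic conservation laws (see Marconi [M]). Lemma 11 uses a local form of Oleinik's one-sided inequality, whose pathwise convex version is in [HKRS]. Section 7 uses cone times of Brownian motion, a classical notion (see Le Gall [LG]). We prove all the versions we need.

## 2. Preliminaries

In Sections 2–5, $H$ is $\delta$-admissible and is extended affinely outside $[-K,K]$, and $L=\max|H'|$. All solutions are $K$-Lipschitz in $x$. We write $g=\Phi(u_x)$, and statements about $u_x$ or $g$ refer to points of differentiability in $x$. The constants $c,C$ depend only on $H$, $K$ and the partition.

**Lemma 5 (characteristics).** Let $\phi$ be a solution on $[t,t']$ such that $k=\Phi(\phi_x(\cdot,t))$ is Lipschitz. Put
$$w=\Phi^{-1}(k),\qquad \theta(\tau)=\xi(\tau)-\xi(t),\qquad X_\theta(y)=y-\theta\cdot\Gamma(k(y)).$$
Suppose $X_{\theta(\tau)}'\ge1/2$ a.e. for all $\tau\in[t,t']$. Then, at $x=X_{\theta(\tau)}(y)$,
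$$\phi(x,\tau)=\phi(y,t)+\theta(\tau)\cdot\big(H(w(y))-w(y)H'(w(y))\big),\qquad \phi_x(x,\tau)=w(y).$$
The hypothesis holds if $k$ is $1/h$-Lipschitz and $|\theta|\le h/2$. In that case $\Phi(\phi_x(\cdot,\tau))$ is $2/h$-Lipschitz.

*Proof.* The formula defines a function $\Psi(x,\theta)$ for $\theta$ near the convex set $\{\theta:X_\theta'\ge1/2\}$. We have
$$|H(q)-H(p)-(q-p)H'(q)|\le|q-p|\,|\Phi(q)-\Phi(p)|,$$
which is $o(|y'-y|)$ for $p=w(y)$ and $q=w(y')$. It follows that $d\Psi=w\,dx+H(w)\cdot d\theta$. So the formula gives a classical solution for each piecewise linear interpolant of $\xi$. Pass to the limit. ∎

We use the Lax–Friedrichs scheme
$$U^{n+1}(x)=\frac{U^n(x-\varepsilon)+U^n(x+\varepsilon)}2+\omega_n\cdot H\Big(\frac{U^n(x+\varepsilon)-U^n(x-\varepsilon)}{2\varepsilon}\Big),\qquad|\omega_n|=\varepsilon/L.$$
The *nodes* of level $n$ are $n\varepsilon+2\varepsilon\mathbb Z$. The *cells* are the intervals between consecutive nodes, and we interpolate linearly on them. Each node or cell has two *parents* at the previous level, namely its translates by $\pm\varepsilon$.

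For a linear path, this monotone scheme converges locally uniformly to the viscosity solution [CL]. (Unbounded Lipschitz data reduce to bounded ones by truncation.) By composition, the same holds for piecewise linear paths.

Now take a continuous $\xi$, times $t<t'$, and finitely many data at time $t$. A diagonal argument gives schemes with $\varepsilon\to0$ and $\sum_n\omega_n\to\xi(t')-\xi(t)$ whose last levels converge locally uniformly to the solutions at time $t'$. "Small $\varepsilon$" refers to such a sequence.

The scheme has three elementary properties.

* **(S1)** The difference of two discrete solutions at a node lies between its values at the two parents. This holds because the scheme is monotone and commutes with constants.
* **(S2)** If the parents of a cell have slopes $P_\pm$, the cell has slope $\frac12(P_-+P_+)+\frac{\omega_n}{2\varepsilon}\cdot(H(P_+)-H(P_-))$. This is nondecreasing in each of $P_\pm$, and therefore lies between them.
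* **(S3)** An affine function of slope $p$ changes by $\omega_n\cdot H(p)$ in step $n$.

**Lemma 6.** Let $u,\phi$ be solutions. If $u-\phi$ is nondecreasing in $x$ at some time, it remains so at later times. The same holds with "quasiconcave" in place of "nondecreasing".

*Proof.* The first claim follows from (S2).

If quasiconcavity fails at the later time, then for small $\varepsilon$ there are three nodes at which the middle value of the discrete difference is strictly the smallest. By (S1), the outer nodes have parents with values at least as large, and the middle node has a parent with a value at least as small. These parents are weakly ordered, so they form another such triple. Continuing to level 0 gives a contradiction. ∎

Let $e$ be a unit vector. We call $[t,t']$ an **$e$-cone interval of height $\eta>0$** if $|e\cdot(\xi(t')-\xi(t))|=\eta$ and, for one fixed sign,
$$\pm e\cdot\theta\ge2\delta|\theta|\quad\text{for all }\theta=\xi(\tau)-\xi(t),\ \tau\in[t,t'].$$
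If $e=e_i$, then (A1) gives, for these $\theta$,
$$\pm\theta\cdot\Gamma'\ge\tfrac12|e_i\cdot\theta|\quad\text{a.e. on the $i$-th piece.}\tag{2}$$
An **$e$-ladder of size $r$ at $t$** is a sequence $t=t_0>t_1>\dots\ge0$ in which each $[t_{n+1},t_n]$ is an $e$-cone interval of height at least $2^{-n}r$.

## 3. Oscillations of the slope

For a scalar function $F$, let $\mathfrak d(F;a,b)$ be its sup-norm distance on $[a,b]$ from the affine functions.

**Lemma 7 (tracing backward).** Let $|\xi|\le R$ on $[t,t']$ and put $\Delta=\xi(t')-\xi(t)$. Let $I$ be a compact interval and $I'$ its closed $(2L+4G)R$-neighbourhood. Let $J_j\subset I$ be finitely many disjoint open intervals. Suppose that $u_x(\cdot,t')<a_j$ at both ends of $J_j$, and that $u_x(\cdot,t')>b_j>a_j$ somewhere in $J_j$.

Then there are disjoint bounded open intervals $J_j'$, each meeting $I'$, such that $u_x(\cdot,t)<a_j$ at both ends of $J_j'$ and
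$$|J_j'|\,\Big(\sup_{J_j'}u_x(\cdot,t)-a_j\Big)\ge\tfrac12\,\mathfrak d(\Delta\cdot H;a_j,b_j).\tag{3}$$

*Proof.* Run the scheme from $u(\cdot,t)$, and call its slopes $P^n$, $0\le n\le N$. Fix compact intervals $Y_j\subset J_j$ on which $u(\cdot,t')$ has mean slope greater than $b_j$.

*Construction.* For small $\varepsilon$, near each endpoint of $J_j$ there is a level-$N$ cell with slope less than $a_j$. Use the same cell for a shared endpoint. From each chosen cell, repeatedly pass to the parent with the smaller slope, taking the left one in a tie.

The resulting chains keep their weak order. By (S2), the slope along the two chains of $J_j$ stays below $a_j$. Inside each terminal cell, choose one point at which $u_x(\cdot,t)$ is at most the slope of that cell. These points are the endpoints of the intervals $J_j'$, which are therefore disjoint.

*A comparison solution.* Fix $j$ and drop the index. Let $E\subset J'$ be the union of the level-0 cells strictly between the two chains. Let $U$ be a discrete solution whose slopes $Q^n$ start from
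$$Q^0=\max(P^0,a)\ \text{ on }E,\qquad Q^0=a\ \text{ elsewhere}.$$
By (S2), $Q^n\ge a$, so $P^n\le Q^n$ on the chains. A cell strictly between the chains has both parents on or between them. By induction, $P^n\le Q^n$ between the chains.

In particular, some level-$N$ cell has $Q^N>b$. Let $x$ be its left node. It also follows that $E\ne\emptyset$ and $b^*:=\max Q^0>b$.

*Proof of (3).* For $p\in[a,b]$, let $A_p$ be the affine discrete solution of slope $p$ with $A_p^N(x)=U^N(x)$. At level $N$, the difference $U-A_p$ is nonpositive at one node and positive at a node to its right. By (S1), the same is true at level 0.

So on some level-0 cell, $U^0-A_p^0$ increases from a nonpositive value to a positive one. That cell has $Q^0>p\ge a$, so it lies in $E$. Thus $U^0-A_p^0$ vanishes somewhere in $E$. Its slope on $E$ has modulus at most $b^*-a$. Fixing $z\in E$ and using (S3), we get
$$\Big|U^0(z)-U^N(x)-p(z-x)+\sum_n\omega_n\cdot H(p)\Big|\le(b^*-a)|E|\quad\text{for all }p\in[a,b].$$
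Since $b^*\le\sup_{J'}u_x(\cdot,t)$ and $\sum\omega_n\to\Delta$, this gives (3) for small $\varepsilon$.

*Localization.* Let $\phi$ be a solution with
$$\Phi(\phi_x(y,t))=\min\Big\{G,\ \Phi(a)+\frac{(\operatorname{dist}(y,I)-2LR)_+}{4R}\Big\}.$$
By Lemma 5, $\phi_x(\cdot,t')=a$ on $I$. At time $t$, the slope of $\phi$ is at least $a$ everywhere and equals $K$ outside $I'$.

If $E$ missed $I'$, the slopes of the scheme started from $\phi$ would dominate $Q^n$ at every level. They would then dominate $P^N$ on $Y$. This is impossible for small $\varepsilon$: their mean on $Y$ tends to $a$, while the mean of $P^N$ exceeds $b$. ∎

Fix $\lambda_0>0$ such that every piece has length at least $32\lambda_0$. Let $f$ denote any of the finitely many functions $\pm(g-\zeta)$, where $\zeta$ is an interior partition point. At a given time, a **hump of size $\lambda\in(0,\lambda_0]$** for $f$ is an open interval with $f<\lambda$ at both ends and $f>8\lambda$ somewhere inside.

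**Lemma 8.** Suppose that $|\xi|\le R$ on $[0,t]$, and that for each $i$ there is an $e_i$-ladder of size $r$ at $t$. Let $I$ be a closed interval of length $4R$. Then the sizes of any finite disjoint family of humps of $f(\cdot,t)$ in $I$ sum to at most $CR/r$.

*Proof.* Replacing $u$ by $-u$ and $H$ by $-H(-\,\cdot)$ if necessary, assume $f=g-\zeta$. Use the ladder $(t_n)$ of the piece to the right of $\zeta$. Put $I_0=I$ and $I_{n+1}=I_n'$. Let $S_n(\nu)$ be the supremum of the total size of finite disjoint families of humps in $I_n$, at time $t_n$, whose sizes are all at least $\nu$.

Apply Lemma 7 on $[t_{n+1},t_n]$ to such a family. For a hump of size $\lambda$, take $a=\Phi^{-1}(\zeta+\lambda)$ and $b=\Phi^{-1}(\zeta+8\lambda)$.

Put $\eta=2^{-n}r$. By (2), the ranges of $\Delta\cdot H'$ on the two intervals $\Phi^{-1}(\zeta+[\lambda,2\lambda])$ and $\Phi^{-1}(\zeta+[4\lambda,8\lambda])$ are at distance at least $\eta\lambda$. So after subtracting any constant, $\Delta\cdot H'$ has fixed sign and modulus at least $\eta\lambda/2$ on one of the two intervals. With (A2), this gives
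$$\mathfrak d(\Delta\cdot H;a,b)\ge\tfrac14\eta\lambda\min\{\mu(\lambda),\mu(4\lambda)\}\ge c\,\eta\lambda\,\mu(\lambda).$$

All but at most two of the traced intervals $J'$ lie in $I_{n+1}$. For each of those, there are two cases at time $t_{n+1}$.

* If $4\lambda\le\lambda_0$ and $f>32\lambda$ somewhere in $J'$, then $J'$ is a hump of size $4\lambda$.
* Otherwise $\sup_{J'}u_x-a\le C\mu(\lambda)$. This follows from (A2) if $f\le32\lambda$ on $J'$, and from $|u_x|\le K$ if $\lambda>\lambda_0/4$. Then (3) gives $|J'|\ge c\eta\lambda$.

Since the intervals $J'$ are disjoint,
$$S_n(\nu)\le\tfrac14S_{n+1}(4\nu)+2\lambda_0+C\,2^n|I_{n+1}|/r.$$
Now $|I_n|\le C(n+1)R$ and $r\le2R$, and $S_n(\nu)=0$ for $\nu>\lambda_0$. Iterating gives
$$S_0(\nu)\le C\frac Rr\sum_{n\ge0}(n+2)2^{-n}$$
for every $\nu>0$. ∎

## 4. Regular points

A **zone of scale $h$ centred at $x_*$**, at a given time, is an interval $[\alpha,\beta]$ contained in one piece such that, with $D=\beta-\alpha\ge0$,
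$$\operatorname{dist}\big(g(x),[\alpha,\beta]\big)\le\big(|x-x_*|/h-D\big)_+\quad\text{for all }x.\tag{4}$$
A point $x_1$ is **$h$-regular** if there is $\gamma\in[0,G]$ with $|g(x)-\gamma|\le|x-x_1|/h$ for all $x$. Both properties persist when $h$ decreases.

**Lemma 9.** Under the assumptions of Lemma 8 on $\xi$, every $x_0$ is within distance $R$ of the centre of a zone of scale $cr$ at time $t$.

*Proof.* Let $I=[x_0-2R,x_0+2R]$, and let $h=c_0r$ with $c_0$ small. Call an open interval $J\subset I$ *steep* if, for some $f$ and some $\lambda\le\lambda_0/2$, we have $|J|\le h\lambda$ and $f$ takes on $J$ both a value below $\lambda$ and a value above $16\lambda$.

Consider a finite disjoint family of steep intervals, ordered from left to right, with parameters $\lambda_j$. Suppose they all use the same $f$, and that in each the low point $x_j$ lies to the left of the high point. If $\lambda_{j+1}\le2\lambda_j$, then $(x_j,x_{j+1})$ is a hump of size $2\lambda_j$, and these humps are disjoint. Otherwise $\lambda_j<\lambda_{j+1}/2$. Lemma 8 therefore gives
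$$\sum\lambda_j\le CR/r+\tfrac12\sum\lambda_j+\lambda_0.$$
The opposite orientation is symmetric. So every finite disjoint family of steep intervals has total length at most $ChR/r$.

By the Vitali covering lemma, the union of all steep intervals has measure less than $2R$ if $c_0$ is small. We may also assume $h\lambda_0\le R$. Choose a point of differentiability $x_*\in[x_0-R,x_0+R]$ outside this union. Let $\gamma=g(x_*)$, and let $\kappa$ be the smaller of $\lambda_0$ and the distance from $\gamma$ to the interior partition points. We claim:

(i) $|g(x)-\gamma|\le C_1(\kappa+|x-x_*|/h)$ for all $x$, for a constant $C_1$.

(ii) If $|x-x_*|<h\kappa/17$, then $g(x)$ lies in the piece containing $\gamma$.

For (i), the bound is trivial if $\kappa+|x-x_*|/h\ge\lambda_0/2$. Otherwise let $\zeta$ be the nearest interior partition point, and take $\lambda$ with $\kappa+|x-x_*|/h<\lambda<\lambda_0/2$. Then $|\gamma-\zeta|<\lambda$. Since $x_*$ lies in no steep interval, $|g(x)-\zeta|\le16\lambda$. Letting $\lambda$ decrease gives (i).

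If (ii) failed, some $f$ would satisfy $f(x)\le0$ and $f(x_*)\ge\kappa$. Then $x_*$ would lie in a steep interval with $\lambda=\kappa/17$.

Let $[\alpha,\beta]$ be the intersection of $[\gamma-2C_1\kappa,\gamma+2C_1\kappa]$ with a piece containing $\gamma$. By (i) and (ii), it contains $g(x)$ whenever $|x-x_*|<h\kappa/17$. For all other $x$,
$$|g(x)-\gamma|+D\le C_1(5\kappa+|x-x_*|/h)\le86C_1|x-x_*|/h.$$
So (4) holds at scale $h/(86C_1)$. ∎

**Lemma 10.** Let $[\alpha,\beta]$ be a zone of scale $h$ centred at $x_*$ at time $t$. Suppose $\theta=\xi-\xi(t)$ satisfies $|\theta|\le h/2$ on $[t,t']$. Then at time $t'$, $[\alpha,\beta]$ is a zone of scale $h/2$ centred at $\bar x=x_*-\theta(t')\cdot\Gamma(\alpha)$.

*Proof.* At time $t$, $g$ lies between $\alpha-(|x-x_*|/h-D)_+$ and $\beta+(|x-x_*|/h-D)_+$, both truncated to $[0,G]$. By Lemmas 5 and 6, at time $t'$ it lies between the transports of these two functions along characteristics.

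The transported functions are $2/h$-Lipschitz. They equal $\alpha$ and $\beta$, respectively, on intervals of radius $hD$ whose centres are within $hD/2$ of $\bar x$. So they equal $\alpha$ and $\beta$ for $|x-\bar x|\le hD/2$. This gives (4) at scale $h/2$. ∎

**Lemma 11.** Let $[\alpha,\beta]$ be a zone in the $i$-th piece, of scale $h$ and centred at $x_*$, at time $\sigma$. Let $[\sigma,s]$ be an $e_i$-cone interval of height $\eta$, on which $\theta=\xi-\xi(\sigma)$ satisfies $|\theta|\le h/2$. Then at time $s$ there is an $(\eta/14)$-regular point within distance $Ch$ of $x_*$.

*Proof.* The symmetry $u\mapsto-u(-\,\cdot)$, $\xi\mapsto-\xi$ preserves the equation and the values of the slope. So we may assume $e_i\cdot\theta\le0$. Put $A(k)=-\theta(s)\cdot\Gamma(k)$. By (2),
$$\eta/2\le A'\le h/2\quad\text{on }[\alpha,\beta].$$
Lemma 10 gives a zone at time $s$ centred at $\bar x=x_*+A(\alpha)$. If $D=0$, then $\bar x$ is $(h/2)$-regular and we are done.

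Assume $D>0$. On $J=[\bar x-hD/2,\bar x+hD/2]$ we have $g(x,s)\in[\alpha,\beta]$, and therefore
$$y(x):=x-A(g(x,s))\in[x_*-hD,\ x_*+hD/2].$$

*Claim: $y$ is nondecreasing on $J$.* Suppose instead that $x<x'$ and $y(x)>y_0>y(x')$. Then $g(x,s)<g(x',s)$. For $k\in[0,G]$ put
$$Y_\theta(k)=y_0+h(k-\beta)_+-h(\alpha-k)_+-\theta\cdot\Gamma(k).$$
By (2) and $|\theta|\le h/2$, we have $Y_{\theta(\tau)}'\ge Y_0'/2$ for all $\tau\in[\sigma,s]$. Moreover $Y_{\theta(s)}'\ge\eta/2$. Extend the inverses of these functions by the constants $0$ and $G$.

Let $\phi$ be a solution with $\Phi(\phi_x(\cdot,\sigma))=Y_0^{-1}$. This profile jumps from $\alpha$ to $\beta$ at $y_0$. Apply Lemma 5 to the inverse of $Y_0(k)+\epsilon k$ and let $\epsilon\downarrow0$. This gives $\Phi(\phi_x(\cdot,s))=Y_{\theta(s)}^{-1}$.

Since $|y_0-x_*|\le hD$, (4) shows that at time $\sigma$ we have $u_x\ge\phi_x$ to the left of $y_0$ and $u_x\le\phi_x$ to the right. So $u-\phi$ is quasiconcave at time $\sigma$, and by Lemma 6 also at time $s$.

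On the other hand, $Y_{\theta(s)}(g(x,s))<x$ and $g(x,s)<G$, so $(u-\phi)_x(x,s)<0$. In the same way $(u-\phi)_x(x',s)>0$. This contradicts quasiconcavity and proves the claim.

The total increase of $y$ on $J$ is at most $3hD/2$. We use the weak-type maximal inequality on the line, which has constant 2. The points of $J$ at which some difference quotient of $y$ exceeds 8 form a set of measure at most $3hD/8$. So there is a point of differentiability $x_1$ outside this set with $|x_1-\bar x|\le hD/4$.

For $x\in J$ we get $|A(g(x,s))-A(g(x_1,s))|\le7|x-x_1|$, and hence
$$|g(x,s)-g(x_1,s)|\le14|x-x_1|/\eta.$$
For $x\notin J$, the zone at time $s$ gives
$$|g(x,s)-g(x_1,s)|\le2|x-\bar x|/h\le4|x-x_1|/h\le2|x-x_1|/\eta.\qquad∎$$

**Proposition 12.** There are $c_1\in(0,1]$ and $C$ with the following property. Let $t<s$, $|\xi|\le R$ on $[0,s]$, and $\operatorname{diam}\xi([t,s])\le c_1r$. Suppose that for each $i$ there are

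* an $e_i$-ladder of size $r$ at $t$, and
* an $e_i$-cone interval $[\sigma_i,s]\subset[t,s]$ of height at least $\eta$.

Then, for every solution, each interval of length $CR$ contains an $(\eta/14)$-regular point at time $s$.

*Proof.* If $c_1$ is small, Lemma 9 gives a zone of scale $4c_1r$ at time $t$, within distance $R$ of any given point. Say it lies in the $i$-th piece. Lemma 10 gives a zone of scale $2c_1r$ at time $\sigma_i$, and Lemma 11 applies. The total displacement is at most $CR$, since $r\le2R$. ∎

## 5. Proof of Theorem 1

A pair of solutions has **loss at most $\ell$ on $[s,s']$** if agreement on any interval $[a,b]$ at time $s$ implies agreement on $[a+\ell,b-\ell]\times[s,s']$. Losses on consecutive time intervals add.

**Lemma 13.** Suppose that at time $s$ every closed interval of length $\ell$ contains an $h$-regular point of $u$. Suppose also that $|\xi-\xi(s)|\le h/2$ on $[s,s']$. Then for any solution $\tilde u$, the pair $u,\tilde u$ has loss at most $\ell+(G+L)h$ on $[s,s']$.

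*Proof.* Let $u=\tilde u$ on $[a,b]$ at time $s$. We may assume $b-a\ge2\ell+2(G+L)h$. Keeping the data at time $s$ fixed and interpolating the path, we may also assume that $\xi$ is piecewise linear on $[s,s']$.

Choose an $h$-regular point $x_1\in[a+Gh,a+Gh+\ell]$, with value $\gamma$. The inequality $|\Phi(\tilde u_x)-\gamma|\le|x-x_1|/h$ holds as well. Indeed $\tilde u=u$ within distance $Gh$ of $x_1$, and elsewhere the inequality is automatic.

Let $\phi^\pm$ be the solutions with $\phi^\pm(x_1,s)=u(x_1,s)$ and with $\Phi(\phi_x^\pm(x,s))$ equal to $\gamma\pm(x-x_1)/h$ truncated to $[0,G]$. Then $\phi^-\le u,\tilde u\le\phi^+$ at time $s$, and hence on $[s,s']$.

By Lemma 5, $\phi^+=\phi^-$ along the curve $\tau\mapsto x_1-(\xi(\tau)-\xi(s))\cdot\Gamma(\gamma)$. So $u=\tilde u$ along this curve, which stays within $Lh/2$ of $x_1$.

A regular point in $[b-Gh-\ell,b-Gh]$ gives a second such curve. The region between the curves is a finite union of trapezoids, and the two solutions agree on its base and sides. By the comparison principle for viscosity solutions on bounded domains, they agree inside. ∎

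**Lemma 14.** Suppose there are times $s_0$, with $M(s_0)>0$ arbitrarily small, such that every pair of solutions started at time 0 has loss at most $\ell$ on $[s_0,T]$. Then $\rho_K(\xi,T)\le\ell$.

*Proof.* Take data agreeing on $[x-\ell-\epsilon,x+\ell+\epsilon]$. Interpolate them linearly on the grid $\mathbb Z/n$. Replace each corner by a tangent arc of horizontal length $1/(2n)$ along which $\Phi(u_x)$ is affine.

The new data converge uniformly to the old ones as $n\to\infty$. They agree on the same interval shortened by $2/n$ at each end. All their points are $h$-regular for $h\le1/(2nG)$.

By Lemma 13, for fixed $n$ their loss on $[0,s_0]$ tends to zero with $M(s_0)$. So for $n>2/\epsilon$ the new solutions agree on $\{x\}\times[0,T]$. Let $n\to\infty$. ∎

*Proof of Theorem 1.* Here $m=1$ and $\delta=0$. If $\operatorname{osc}_{[0,t']}\xi\ge2a>0$, there is a last $t<t'$ with $|\xi(t)-\xi(t')|=a$. Then $[t,t']$ is a cone interval of height $a$, on which $\xi$ oscillates by at most $2a$. In particular,
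$$\operatorname{osc}_{[0,t]}\xi\ge\operatorname{osc}_{[0,t']}\xi-2a.$$

Fix $s$ with $R=M(s)>0$, and put $r=R/8$ and $\eta=c_1r/2$. One such step from $s$, with $a=\eta$, gives a time $t$ with $\operatorname{osc}_{[0,t]}\xi\ge4r$. Further steps with $a=2^{-n}r$ give a ladder of size $r$ at $t$, because inductively $\operatorname{osc}_{[0,t_n]}\xi\ge4\cdot2^{-n}r$.

Proposition 12 and Lemma 13 now give constants $c,C$ such that every pair has loss at most $CM(s)$ on $[s,s']$, provided $|\xi-\xi(s)|\le cM(s)$ there.

The case $\xi\equiv0$ is trivial. Otherwise take any $s_0$ with $M(s_0)>0$. Let $s_{j+1}$ be the first time after $s_j$ with $|\xi-\xi(s_j)|=cM(s_j)$, or $T$ if there is none. By uniform continuity, $T$ is reached in finitely many steps.

All these intervals, except possibly the last, are allowed in the definition of $V_c$. Also $M(T)\le V_c(\xi)$, since every interval starting at 0 is allowed. So the loss on $[s_0,T]$ is at most
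$$C\sum_jM(s_j)\le C(1+1/c)V_c(\xi).$$
Lemma 14 completes the proof. ∎

## 6. One Brownian motion

By scaling, take $T=1$. Consider the simple random walk on $a\mathbb Z$ embedded in $B$, and let $N_a(t)$ be the number of steps it completes by time $t$. An increment $\Delta$ of $B$ over an interval forces at least $(|\Delta|-2a)/a$ steps in that interval.

The step durations are i.i.d., with Laplace transform $1/\cosh(av)$ at $v^2/2$. Hence
$$\mathbb P(N_a(1)\ge n)\le e^{v^2/2}(\cosh av)^{-n}\qquad(n,v>0).\tag{5}$$

*Proof of Theorem 2(a).* Let $q\ge1$ and $b>0$, and take a family of intervals allowed in $V_c(B)$.

The increments of size at least $b$ sum to at most $\frac b2N_{b/4}(1)$. By (5) with $v=4/b$, this quantity has $L^q$ norm at most $C(b^{-1}+bq)$.

Next consider the increments of size in $[b_j,2b_j)$, where $b_j=2^{-j}b$ and $j\ge1$. Their intervals start before the time $\sigma_j$ at which $|B|$ first reaches $2b_j/c$. At most one of them ends after $\sigma_j$. So they sum to at most
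$$2b_j+\tfrac12b_jN_{b_j/4}(\sigma_j).$$
The variable $N_{b_j/4}(\sigma_j)$ is bounded by the exit time of a simple random walk from an interval depending only on $c$. Its $L^q$ norm is therefore at most $Cq$.

Summing over $j$ and using Theorem 1 gives $\|\rho_K\|_q\le C(b^{-1}+bq)$. The choice $b=q^{-1/2}$ gives $\|\rho_K\|_q\le C\sqrt q$ for all $q\ge1$, which is the stated Gaussian bound. ∎

*Proof of Theorem 3.* The lower bound follows from $\ell_1(B)\ge|B(1)|$.

For the upper bound, recall the construction of the skeleton. Let $\tau_0$ be the later of the times of the global maximum and the global minimum. For $i\le0$, $\tau_{i-1}$ is the time of the opposite extremum on $[0,\tau_i]$. For $i\ge0$, $\tau_{i+1}$ is the time of the opposite extremum on $[\tau_i,1]$. Then $\ell_1(B)$ is the sum of the *legs* $|B(\tau_i)-B(\tau_{i-1})|$.

Let $\mathcal L(b)$ be the skeleton length of $B$ stopped when its range first equals $b$. It is nondecreasing in $b$ [GGLS, Lemma 4.1], and by scaling it has the law of $b\mathcal L(1)$. By [GGLS, Theorem 1.3],
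$$\log\mathbb P(\mathcal L(1)\ge z)\sim-z\log z\qquad(z\to\infty).\tag{6}$$

Fix $\epsilon\in(0,1/2)$, and put $a=1/(\epsilon x)$ and $b=2a/\epsilon$.

*Short legs.* For $i\le0$, the leg ending at $\tau_i$ equals the range of $B$ on $[0,\tau_i]$. So the legs before $\tau_0$ that are shorter than $b$ sum to at most $\mathcal L(b)$. The legs after $\tau_0$ are treated by time reversal. By (6), the short legs sum to more than $\epsilon x$ with probability at most
$$2\,\mathbb P\big(\mathcal L(1)\ge\epsilon^3x^2/4\big)=o(e^{-x^2}).$$

*Long legs.* The remaining legs sum to at most $aN_a(1)/(1-\epsilon)$. Put $y=(1-\epsilon)^2x$. By (5) with $v=y$, and since $\cosh z\ge e^z/2$,
$$\mathbb P(aN_a(1)\ge y)\le\exp\Big(-\frac{y^2}2+\frac ya\log2\Big)\le\exp\Big(-\frac{(1-\epsilon)^4x^2}2+\epsilon x^2\Big).$$

Let $x\to\infty$ and then $\epsilon\to0$. This proves the limit.

The upper bound for the range of dependence follows from [GGLS, Theorem 1.2]. For $H(p)=|p|$, the range is at least the variation of the fully reduced path [GGLS, Theorem 1.4], and so at least $|B(T)|$. This gives the matching lower bound. ∎

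## 7. Several Brownian motions

Let $W$ be a Brownian motion in $\mathbb R^m$, let $e$ be a unit vector, and put $X=e\cdot W$. Define
$$\Lambda^\pm(t)=\max_{t'\le t}\big\{2\delta|W(t)-W(t')|\mp(X(t)-X(t'))\big\}\ge0.$$
Let $\tau_\eta$ be the first $t$ with $\min(\Lambda^+,\Lambda^-)(t)=0$ and $|X(t)|\ge\eta$. This is a stopping time. If $W(t)=B(s-t)-B(s)$, then $[s-\tau_\eta,s]$ is an $e$-cone interval of $B$ of height at least $\eta$.

**Lemma 15.** For every $q>0$ there are $\delta>0$ and $C$ such that $\mathbb P(\tau_\eta>t)\le C(\eta^2/t)^q$ for all $\eta,t>0$.

*Proof.* By scaling, take $\eta=1$. The constants in the two steps below depend only on $m$.

*Step 1.* Let $S_0$ be a finite stopping time, and suppose $\Lambda^+(S_0)\le d_0$, where $d_0>0$ is $\mathcal F_{S_0}$-measurable. Let $S_{n+1}$ be the first time after $S_n$ with $|X-X(S_n)|=d_n$, and put
$$d_{n+1}=2d_n\mathbf 1_{\{X(S_{n+1})<X(S_n)\}}+2\delta\operatorname{diam}W([S_n,S_{n+1}]).$$
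Treating $t'\le S_n$ and $t'\ge S_n$ separately in the definition of $\Lambda^+$ shows inductively that $\Lambda^+(S_{n+1})\le d_{n+1}$.

By scaling and the strong Markov property, for small $\delta$,
$$\mathbb E\big[\sqrt{d_{n+1}}\mid\mathcal F_{S_n}\big]\le(2^{-1/2}+C\sqrt\delta)\sqrt{d_n}\le\tfrac34\sqrt{d_n}.$$
Since $(\sum d_n)^{1/2}\le\sum\sqrt{d_n}$, Markov's inequality gives
$$\mathbb P\Big(\sum_nd_n>b\ \Big|\ \mathcal F_{S_0}\Big)\le4\sqrt{d_0/b}.\tag{7}$$
Between $S_0$ and $S_\infty=\lim S_n$, the process $X$ stays within $\sum d_n<\infty$ of $X(S_0)$. Hence $S_\infty<\infty$, and $\Lambda^+(S_\infty)=0$ by continuity. The same argument applies to $\Lambda^-$.

*Step 2.* Let $T_0=0$, and for $j\ge1$ let $T_j$ be the first time with $|X|=2^j$. Put $\Xi_j=2^{-j}\operatorname{diam}W([0,T_j])$. Since $X(T_j)$ is a running extremum, one of $\Lambda^\pm(T_j)$ is at most $2\delta\,2^j\Xi_j$.

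Let $F_j$ be the event that no $t\in[T_j,T_{j+1}]$ satisfies the two conditions defining $\tau_1$. By (7) with $b=2^{j-1}$,
$$\mathbb P(F_j\mid\mathcal F_{T_j})\le p_j:=8\sqrt{\delta\,\Xi_j}.$$
Successive conditioning gives $\mathbb E\prod_{j\le n}(\mathbf 1_{F_j}/p_j)\le1$. By the Cauchy–Schwarz inequality,
$$\mathbb P(F_1\cap\dots\cap F_n)^2\le\mathbb E\prod_{j\le n}p_j.$$

Put $\Theta_j=2^{-j}\operatorname{diam}W([T_{j-1},T_j])$. Conditionally on $\mathcal F_{T_{j-1}}$, the variable $4^{-j}(T_j-T_{j-1})$ has an exponential tail, uniformly in $j$. Hence so does $\Theta_j$, and $\mathbb E[e^{a\Theta_j}\mid\mathcal F_{T_{j-1}}]\le C$ for some $a>0$.

Now $\Xi_j\le\sum_{i\le j}2^{i-j}\Theta_i$, so $\sum_{j\le n}\Xi_j\le2\sum_{j\le n}\Theta_j$. Also $p_j\le C\sqrt\delta\,e^{a\Xi_j/2}$. Therefore $\mathbb E\prod_{j\le n}p_j\le(C\sqrt\delta)^n$, and
$$\mathbb P(\tau_1>t)\le(C\sqrt\delta)^{n/2}+\mathbb P(T_{n+1}>t)\le(C\sqrt\delta)^{n/2}+Ce^{-ct4^{-n}}.$$
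Choose $n$ with $4^n$ comparable to $\sqrt t$, and take $\delta$ small in terms of $q$. ∎

*Proof of Theorem 2(b).* If $H$ is affine, (1) is a transport equation and $\rho_K\le L\max_{[0,T]}|B|$. Otherwise fix $p\ge1$ and $q>6p+5$. Take $\delta$ from Lemma 15, and choose a partition for which $H$ is $\delta$-admissible. Extend $B$ to a two-sided Brownian motion.

We first bound the loss on $[1,2]$. For an integer $N\ge2$, consider the $N^5$ times $s=1+jN^{-5}$ in $[1,2)$, and for each put $t=s-N^{-3}$. We require the following for all these $s$ and all $i$.

1. We have $|B|\le N$ on $[0,2]$, $\operatorname{diam}B([t,s])\le c_1/N$, and $\operatorname{diam}B([s,s+N^{-5}])\le N^{-2}/28$.
2. There is an $e_i$-cone interval $[\sigma_i,s]\subset[t,s]$ of height at least $N^{-2}$.
3. There is an $e_i$-ladder of size $1/N$ at $t$.

For a given $s$, condition 1 fails with probability at most $Ce^{-cN}$. By Lemma 15, condition 2 fails with probability at most $CN^{-q}$.

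For condition 3, run $B$ backward from $t$ and use the stopping times $\tau_{2^{-n}/N}$, $n\ge0$, one after another. By the strong Markov property and Lemma 15, the $n$-th takes longer than $2^{-n-2}$ with probability at most $C(2^{-n}N^{-2})^q$. So, outside an event of probability at most $CN^{-2q}$, we obtain a ladder inside $[t-\frac12,t]$.

All the conditions therefore hold with probability at least $1-CN^{5-q}$. When they do, apply Proposition 12 with $R=N$, $r=1/N$ and $\eta=N^{-2}$, and then Lemma 13. Every pair of solutions has loss at most $CN$ on each grid interval, and so at most $CN^6$ on $[1,2]$.

Taking the least such $N$, we bound the loss on $[1,2]$ by a random variable $Z$ that does not depend on the pair. Since $q>6p+5$, we have $Z\in L^p$.

The rescaling $u\mapsto\lambda^{-1}u(\lambda x,\lambda^2t)$, $B\mapsto\lambda^{-1}B(\lambda^2t)$ preserves the equation, the constant $K$ and the law of $B$. So for $k\ge1$, the loss on $[2^{-k}T,2^{1-k}T]$ is at most $(2^{-k}T)^{1/2}Z_k$, where $Z_k$ has the law of $Z$. By Lemma 14,
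$$\rho_K(B,T)\le\sqrt T\sum_{k\ge1}2^{-k/2}Z_k.$$
The right side lies in $L^p$, and $p$ was arbitrary. ∎
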